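# Exponential weights with cooling: a short proof of the Li–Schramm–Zhou theorem for the binary perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Schramm and Zhou proved that the asymmetric binary perceptron can be solved in polynomial time in three regimes: large positive margin, zero margin and large negative margin. We derive all three results from one potential-function estimate. The algorithm is a weighted majority vote with exponential weights and an explicit decreasing temperature. The proof uses only calculus and the inequalities of Jensen, Markov and Chebyshev. At zero margin it reaches density 0.243, against the original 0.1, with no computer assistance.

## 1. Introduction

Let $X$ be an $M\times N$ matrix with independent standard Gaussian entries. A *$\kappa$-solution* is a vector $\sigma\in\{\pm1\}^N$ such that
$$(X\sigma)_i\ge\kappa\sqrt N\qquad\text{for all } i\le M .$$
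Throughout, $\kappa\in\mathbb R$ and $\alpha>0$ are fixed, $N\to\infty$ and $M/N\to\alpha$. "Whp" means with probability tending to one. We write $\phi$ and $\Phi$ for the standard normal density and distribution function.

The main result of Li, Schramm and Zhou is the following. It is stated as Theorems 1.1, 1.3 and 1.5 of [LSZ] and made precise in their §3.3 and Appendix A.

**Theorem (Li–Schramm–Zhou).** *A randomized polynomial-time algorithm finds a $\kappa$-solution whp in each of these cases:*

1. *$\alpha\le a/\kappa^2$, where $a<2/\pi$ is arbitrary and $\kappa>0$ is large enough in terms of $a$;*
2. *$\kappa=0$ and $\alpha\le0.1$;*
3. *$\alpha<\delta/(\kappa^2\Phi(\kappa))$, where $\delta>0$ is an absolute constant and $\kappa$ is sufficiently negative.*

The constant $2/\pi$ is optimal, by Stojnic's bound on the capacity [St]. At zero margin, the earlier guarantee was $\alpha\le0.005$, due to Kim and Roche [KR].

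### Known proofs

The proof in [LSZ] analyzes a random linear program with Gordon's min–max theorem. It then rounds the optimum by repeated Lovett–Meka partial colouring, with a separate schedule for each regime. Case 2 also needs a refined partial colouring lemma and a table of parameters found by computer.

Jo and Lee [JL], building on Fiedler, Jackson, Lacker and Niles-Weed [FJLN], determined the exact threshold for online algorithms. Their results imply all three cases. Their algorithm approximates a Brownian control by simple controls, follows it through a Gaussian coupling, and ends with a correction block based on a Föllmer drift. At zero margin they obtain the best known guarantee, $\alpha<0.32747$, with computer assistance. Their elementary bound on the control problem gives $1/(4\pi)<0.1$ there.

Zhang and Li [ZL] extend the method of [LSZ] to iterated linear programs and give numerical evidence for $\alpha=0.60$. Huang, Sellke and Sun [HSS] characterize thresholds for Lipschitz algorithms by stochastic control.

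### What is new

We give a short, self-contained proof of the following theorem. An algorithm is *online* if it chooses $\sigma_t$ from the first $t$ columns alone.

**Theorem 1.** *A deterministic online algorithm, using $O(MN)$ arithmetic operations and evaluations of elementary functions, finds a $\kappa$-solution whp in each of these cases:*

- **(a)** *$\alpha<\dfrac{2}{\pi c^2}$ and $\kappa<c-\dfrac1c-1$ for some $c\ge1$;*
- **(b)** *$\kappa\le-1$ and $\alpha\le\dfrac{\delta}{\kappa^2\Phi(\kappa)}$, where $\delta>0$ is an absolute constant.*

Theorem 1 contains all three cases above. Part (b) gives case 3. For $\kappa\ge0$, part (a) with $c=\kappa+2$ covers every density
$$\alpha<\frac{2}{\pi(\kappa+2)^2}. \tag{1}$$
This gives case 1, and also case 2 because $1/(2\pi)>0.1$. At $\kappa=0$ one can take $c$ just above the golden ratio, which covers every $\alpha<(3-\sqrt5)/\pi=0.243\ldots$

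The contribution is the proof; we do not improve the thresholds of [JL]. Our algorithm differs from that of [LSZ]. Section 4, which is not needed for Theorem 1, also recovers case 1 for their own algorithm. We do not treat their complementary results on capacity and overlap gaps.

### The idea

We track a soft minimum of the row margins at temperature $T$ and lower $T$ almost to zero, so that the soft minimum ends up close to the true minimum. Let $p$ be the vector of Gibbs weights on the rows. Two effects depend on $p$:

- choosing the better sign for a fresh column gains an amount proportional to $\|p\|_2$;
- cooling costs at most an amount proportional to $\log(\sqrt M\|p\|_2)$.

A linear function minus a logarithm is bounded below. So we need no information about the distribution of the margins, and no final phase to repair exceptional rows.

Exponential potentials in vector balancing go back to Spencer [Sp]. Time-varying temperatures are standard in online learning [ACG], and Kim and Roche [KR] used weighted majorities for the perceptron. Bansal and Spencer [BS] used the fact that a random column yields a gain proportional to the Euclidean norm of the gradient of a potential. The step that appears to be new is to charge the cooling to that same norm.

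## 2. The rule and its analysis

Fix $c\ge1$. Let $g_1,\dots,g_n$ be independent standard Gaussian vectors in $\mathbb R^M$, where $n\to\infty$ and $M=O(n)$. Let $y_0\in\mathbb R^M$ be a starting point, and let $W=\operatorname{diag}(w_1,\dots,w_M)$ with $0<w_i\le1$. Part (a) needs only $y_0=0$ and $W=I$.

Put $\mu=\sqrt{2/\pi}$ and $K=\mu^2n/c^2$. Define the soft minimum and its Gibbs weights by
$$F(y,T)=-T\log\Big(\frac1K\sum_i w_i^{-2}e^{-y_i/T}\Big),\qquad 
p_i(y,T)=\frac{w_i^{-2}e^{-y_i/T}}{\sum_j w_j^{-2}e^{-y_j/T}} .$$
The temperatures are
$$T_t=n^{-1/4}+\frac12\int_0^{1-t/n}v(s)\,ds\quad(0\le t\le n),\qquad\text{where } v(s)=\max\{c,\,s^{-1/2}\}.$$

**The rule.** For $t=1,\dots,n$, with $\operatorname{sign}0=1$, set
$$p_t=p(y_{t-1},T_t),\qquad \sigma_t=\operatorname{sign}\langle Wp_t,g_t\rangle,\qquad y_t=y_{t-1}+\frac{\sigma_tWg_t}{\sqrt n}.$$

Each step takes $O(M)$ operations.

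**Proposition 2.** *Whp,*
$$\min_i y_{n,i}\ \ge\ F(y_0,T_0)+c-\frac1c-1-o(1).$$
*The error term and the failure probability tend to zero uniformly in $y_0$ and $W$.*

**Proof.** Write
$$F_t=F(y_t,T_t),\qquad \rho_t=\|Wp_t\|_2\in(0,1],\qquad r_t=\sqrt K\,\rho_t,$$
$$A_t=|\langle Wp_t,g_t\rangle|,\qquad Q_t=\sum_i p_{t,i}\,g_{t,i}^2 .$$

*Step 1: the cost of cooling.* For a positive probability vector $q$, let $D(q)=\sum_i q_i\log(Kw_i^2q_i)$. By Jensen's inequality,
$$F(y,T)=-T\log\sum_i q_i\,\frac{e^{-y_i/T}}{Kw_i^2q_i}\ \le\ \langle q,y\rangle+T\,D(q),$$
with equality when $q=p(y,T)$. Jensen's inequality also gives $D(q)\le\log(K\|Wq\|_2^2)$.

Take $y=y_{t-1}$ and $q=p_t$. Using the equality at $T_t$ and the inequality at $T_{t-1}$, we get
$$F(y_{t-1},T_t)-F_{t-1}\ \ge\ -(T_{t-1}-T_t)\,D(p_t)\ \ge\ -\int_{I_t}v(s)\log r_t\,ds, \tag{2}$$
where $I_t=[1-\frac tn,\,1-\frac{t-1}n]$.

*Step 2: the gain from a column.* By a union bound, whp $|g_{t,i}|\le\log n$ for all $t$ and $i$. On this event, $z=y_t-y_{t-1}$ satisfies $|z_i|/T_t\le n^{-1/4}\log n=o(1)$. The inequalities $-\log u\ge1-u$ and $e^{-x}\le1-x+e^{|x|}x^2/2$, together with $w_i\le1$, give
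$$F_t-F(y_{t-1},T_t)=-T_t\log\sum_i p_{t,i}\,e^{-z_i/T_t}\ \ge\ \frac{A_t}{\sqrt n}-(1+o(1))\frac{Q_t}{2nT_t}, \tag{3}$$
uniformly in $t$.

*Step 3: replacing $A_t$ and $Q_t$ by their means.* The vector $p_t$ depends only on $g_1,\dots,g_{t-1}$. Given these columns, $A_t$ has mean $\mu\rho_t$ and second moment $\rho_t^2\le\rho_t$, while $Q_t$ has mean $1$ and variance $2\|p_t\|_2^2\le2$.

Let $\theta=n^{-1/4}$. Since $A_t\ge0$ and $\mu>1/2$,
$$\mathbb E\big[e^{-\theta A_t}\mid g_1,\dots,g_{t-1}\big]\le1-\theta\mu\rho_t+\tfrac12\theta^2\rho_t\le e^{-\theta(1-\theta)\mu\rho_t}.$$
Hence $Z=\sum_t\big((1-\theta)\mu\rho_t-A_t\big)$ satisfies $\mathbb E e^{\theta Z}\le1$. By Markov's inequality, $Z\le n^{1/3}$ whp. Put $c_n=(1-\theta)c$. As $\mu\rho_t/\sqrt n=cr_t/n$, we have whp
$$\sum_t\frac{A_t}{\sqrt n}\ \ge\ \sum_t\frac{c_nr_t}{n}-o(1). \tag{4}$$

Next, the martingale sum $\sum_t(Q_t-1)/(2nT_t)$ has variance at most $n^{-1/2}$, because $T_t\ge n^{-1/4}$. Also $T_t\ge\sqrt{1-t/n}$. By Chebyshev's inequality, whp
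$$\sum_t\frac{Q_t}{2nT_t}\ \le\ \sum_{j=1}^{n-1}\frac1{2\sqrt{nj}}+\frac1{2nT_n}+o(1)\ \le\ 1+o(1). \tag{5}$$

*Step 4: summing up.* Add (2) and (3) over $t$ and use (4) and (5). Whp,
$$F_n-F_0\ \ge\ \sum_t\int_{I_t}\big(c_nr_t-v(s)\log r_t\big)\,ds-1-o(1).$$
The inequality $\log x\le x-1$ at $x=c_nr/v$ says that
$$c_nr-v\log r\ \ge\ v\log\frac{ec_n}{v}\qquad\text{for all } r,v>0 .$$
This removes the unknown quantities $r_t$. Since $c_n\to c$ and $v$ is integrable,
$$F_n-F_0\ \ge\ \int_0^1v(s)\log\frac{ec}{v(s)}\,ds-1-o(1).$$
On $(0,c^{-2}]$ the integrand has antiderivative $2\sqrt s\,\log(c\sqrt s)$, which vanishes at both ends. On $[c^{-2},1]$ the integrand equals $c$. So the integral is $c-1/c$.

Finally, keep only the $i$th term of the sum defining $F_n$ and use $w_i\le1$. This gives
$$y_{n,i}\ge F_n-T_n\log K=F_n-o(1)\qquad\text{for every } i.$$
No error term or probability bound above depends on $y_0$ or $W$. ∎

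## 3. Proof of Theorem 1

### Part (a)

Run the rule on all $n=N$ columns of $X$, with $y_0=0$ and $W=I$. Explicitly,
$$\sigma_t=\operatorname{sign}\sum_{i=1}^M X_{it}\exp\Big(-\frac1{T_t\sqrt N}\sum_{j<t}X_{ij}\sigma_j\Big).$$
Since $\alpha<2/(\pi c^2)$, we have $M\le K$ for large $N$, and so $F(0,T_0)=T_0\log(K/M)\ge0$. By Proposition 2, whp every coordinate of $y_N=X\sigma/\sqrt N$ is at least $c-1/c-1-o(1)$, which exceeds $\kappa$ for large $N$. ∎

### Part (b)

Put $k=-\kappa\ge1$ and $n=\lceil N/(16k^2)\rceil$. (The scale $N/\kappa^2$ also appears in [LSZ] and [JL].) Give the first $N-n$ columns the sign $+1$. The slack of row $i$, in units of $\sqrt n$, is then
$$b_i=\frac1{\sqrt n}\Big(k\sqrt N+\sum_{j\le N-n}X_{ij}\Big).$$
Run the rule on the last $n$ columns with
$$c=1,\qquad w_i=\frac1{\max\{1,-b_i\}},\qquad y_{0,i}=w_ib_i=\max\{b_i,-1\}.$$
Then $y_{n,i}=w_i\big((X\sigma)_i-\kappa\sqrt N\big)/\sqrt n$, so we need $\min_i y_{n,i}\ge0$. Apply Proposition 2 conditionally on the first $N-n$ columns. It then suffices to show that $F(y_0,T_0)\ge2$ whp.

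Here $1\le T_0\le2$, so $w_i^{-2}e^{-y_{0,i}/T_0}\le f(b_i)$, where
$$f(x)=\begin{cases}e\,(1+x^2),&x<0,\\ e^{-x/2},&x\ge0.\end{cases}$$
It is therefore enough to prove that whp
$$\sum_i f(b_i)\ \le\ e^{-2}K=\frac{2n}{\pi e^2}. \tag{6}$$

Let $\tau=\sqrt{n/(N-n)}$, $k'=k\sqrt{N/(N-n)}\ge k$ and $\lambda=\tau k'$. The $b_i$ are independent, with common density
$$\tau\,\phi(\tau x-k')\ \le\ \tau\,\phi(k)\,e^{\lambda x}.$$
As $N\to\infty$, $\lambda$ tends to $\frac14\big(1-\frac1{16k^2}\big)^{-1}\in(\frac14,\frac4{15}]$. So for large $N$ we have $\frac14\le\lambda\le\frac13$ and $\tau\le1/k$. Define the absolute constant
$$C=e\int_{-\infty}^0(1+x^2)e^{x/4}\,dx+\int_0^\infty e^{-x/6}\,dx .$$
The standard bound $\Phi(-k)\ge k\phi(k)/(1+k^2)\ge\phi(k)/(2k)$ now gives
$$\mathbb E f(b_i)\ \le\ C\,\frac{\phi(k)}{k}\ \le\ 2C\,\Phi(\kappa).$$
For fixed $\kappa$, the variance of $f(b_i)$ stays bounded as $N\to\infty$. By Chebyshev's inequality, whp
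$$\sum_i f(b_i)\ \le\ 3C\alpha N\,\Phi(\kappa)\ \le\ \frac{3C\delta N}{k^2}\ \le\ 48C\delta\,n .$$
Thus (6) holds with $\delta=1/(24\pi e^2C)$. ∎

**Remark (finite precision).** Suppose each $\langle Wp_t,g_t\rangle$ is computed only to within $1/n$. Then the right side of (3) drops by at most $2n^{-3/2}$, which sums to $o(1)$, and the rest of the proof is unchanged. Whp all entries of $X$ are at most $\log N$ in absolute value, and always $T_t\ge n^{-1/4}$. So $O(\log N)$ bits of precision give this accuracy, and the algorithm also has polynomial bit complexity.

## 4. Complement: the original algorithm at large positive margin

Theorem 1 also gives a short proof of case 1 for the algorithm of [LSZ] itself. That algorithm maximizes an independent Gaussian linear form over
$$P=\{x\in[-1,1]^N:\ (Xx)_i\ge(\kappa+1)\sqrt N\text{ for all } i\}.$$
It then applies the Edge-Walk repeatedly to the *free* coordinates, those with $|x_j|<1-\eta$. Finally it rounds each $x_j$ to a random sign of mean $x_j$. We take $\eta=N^{-2}$.

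We use the standard guarantee for the Edge-Walk [LM, Theorem 4]:

> Let $u_1,\dots,u_M\in\mathbb R^\ell$ and $x\in[-1,1]^\ell$, and let $\gamma\ge0$ satisfy $Me^{-\gamma^2/16}\le\ell/16$. For small $\eta>0$, in time polynomial in $M,\ell,1/\eta$ and with probability at least $0.1$, the walk finds $x'\in[-1,1]^\ell$ with $|\langle u_i,x'-x\rangle|\le\gamma\|u_i\|_2$ for all $i$ and with at most $\ell/2$ free coordinates.

Each round is repeated until it succeeds. We use only the lower bound on $\langle u_i,x'-x\rangle$, so the argument also applies to the one-sided walk in [LSZ].

Let $\alpha\le a/\kappa^2$ with $a<2/\pi$ and $\kappa$ large. By (1) at margin $\kappa+1$, the polytope $P$ is nonempty whp. The optimum is almost surely a vertex, so $N$ linearly independent constraints are tight there. At most $M$ of them come from rows of $X$. Hence at most $M\le N$ coordinates are free.

For $1\le\ell\le N$, put $L_\ell=\ell\log(eN/\ell)\ge\max\{\ell,\log N\}$. There are at most $e^{L_\ell}$ sets $J$ of $\ell$ columns. The restriction $X_{i,J}$ of row $i$ to such a set satisfies $\mathbb E\exp(\|X_{i,J}\|_2^2/4)=2^{\ell/2}\le e^{L_\ell}$. By Markov's inequality and a union bound,
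$$\|X_{i,J}\|_2^2\le20L_{|J|}\qquad\text{for all } i \text{ and all } J\ne\varnothing,$$
except with probability at most $M\sum_\ell e^{-3L_\ell}\le M/N^2$.

In a round with $\ell$ free coordinates, take $\gamma=4\sqrt{\log(16N/\ell)}$. Each $(Xx)_i$ then drops by at most
$$\gamma\sqrt{20L_\ell}=O\big(\sqrt\ell\,\log(16N/\ell)\big)=O\big((\ell N)^{1/4}\big),$$
with absolute implied constants. Initially $\ell\le M$, and each round at least halves $\ell$. The total drop is therefore $O(\alpha^{1/4}\sqrt N)$, which is below $\sqrt N/2$ for large $\kappa$.

With probability at least $1-N\eta$, the final rounding moves every coordinate by at most $\eta$. This changes $(Xx)_i$ by at most $\eta\sqrt N\sqrt{20N}=o(1)$. So the output is a $\kappa$-solution whp. ∎

## References

[ACG] P. Auer, N. Cesa-Bianchi and C. Gentile, Adaptive and self-confident on-line learning algorithms, *J. Comput. System Sci.* 64 (2002).

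[BS] N. Bansal and J. Spencer, On-line balancing of random inputs, *Random Structures Algorithms* 57 (2020); arXiv:1903.06898.

[FJLN] C. Fiedler, J. Jackson, D. Lacker and J. Niles-Weed, The mean-field limit of online stochastic vector balancing, arXiv:2605.14149 (2026).

[HSS] B. Huang, M. Sellke and N. Sun, Algorithmic threshold for high-dimensional projection pursuit I: general theory, arXiv:2608.29416 (2026).

[JL] S. Jo and T. Lee, The exact online threshold for the asymmetric binary perceptron, arXiv:2609.02124 (2026).

[KR] J. H. Kim and J. R. Roche, Covering cubes by random half cubes, with applications to binary neural networks, *J. Comput. System Sci.* 56 (1998).

[LM] S. Lovett and R. Meka, Constructive discrepancy minimization by walking on the edges, *SIAM J. Comput.* 44 (2015).

[LSZ] S. Li, T. Schramm and K. Zhou, Discrepancy algorithms for the binary perceptron, *STOC 2025*; arXiv:2408.00796.

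[Sp] J. Spencer, Balancing games, *J. Combin. Theory Ser. B* 23 (1977).

[St] M. Stojnic, Discrete perceptrons, arXiv:1306.4375 (2013).

[ZL] J. Zhang and S. Li, State evolution and universality of iterated linear programs for the binary perceptron, arXiv:2611.04294 (2026).
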